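\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\DeclareMathOperator{\Hom}{Hom}
\def\N{\mathbb N}\def\Z{\mathbb Z}\def\Q{\mathbb Q}\def\C{\mathbb C}\def\F{\mathbb F}
\def\sss{\mathbb S}\def\salg{\mathfrak S}
\def\Mo{\mathfrak{Mo}}\def\Mr{\mathfrak{MR}}\def\Mn{\mathfrak{MN}}
\def\cF{\mathcal F}\def\cC{\mathcal C}\def\cI{\mathcal I}\def\cX{\mathcal X}
\def\bH{\mathbf H}\def\bp{\boxplus}

\begin{document}

\title[On the embedding of monoids and rings in $\Gamma$-rings]{On the embedding of monoids and rings in Segal's $\Gamma$-rings:\\ blueprints and hyperrings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Connes and Consani proved that the glued category of commutative monoids and commutative rings embeds fully faithfully in the category of $\sss$-algebras. We study how far this embedding extends. It extends to an explicit class of blueprints which contains the semirings, and from that class to no larger one. It extends to a class of hyperrings without zero divisors, compatibly with addition, if and only if each member receives a terminal morphism from a ring and this morphism lifts all sums. It does not extend in any way to the Krasner, sign or tropical hyperfield, although it does extend to pairs $(R,G)$ of a ring and a group of units. The results on hyperrings rest on two structure theorems. For every $\sss$-algebra $A$, the functor $R\mapsto\Hom(HR,A)$ is a disjoint union of representable functors. A hyperfield in which $1\bp1$ does not contain both $0$ and $1$ underlies an $\sss$-algebra if and only if it is a quotient of a field, and this hypothesis cannot be removed.
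\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The absolute algebraic geometry of A.~Connes and C.~Consani \cite{CC} starts from an embedding theorem. Let $\Mr$ be the category of \cite{CCzeta} whose objects are the pointed monoids and the rings: a morphism from a monoid to a ring is a multiplicative map, and no morphism goes the other way. By Theorem 3.1 of \cite{CC}, the constructions $M\mapsto\sss M$ and $R\mapsto HR$ combine into a fully faithful functor $\cF$ from $\Mr$ to the category $\salg$ of $\sss$-algebras (Segal's $\Gamma$-rings). There are two standard ways to enlarge $\Mr$. A partially defined addition leads to O.~Lorscheid's blueprints \cite{Lor}, and a multivalued addition leads to M.~Krasner's hyperrings \cite{Kr}. In this paper we extend $\cF$ in both directions and locate the point at which the extension stops.

The closest earlier results are the following. It is shown in \cite{CCabs} that $H$ is fully faithful on semirings, that the second level of an $\sss$-algebra $A$ defines a hyperaddition $\bp$ on the monoid $A(1_+)$, and that a quotient hyperring $R/G$ is recovered in this way from an $\sss$-algebra $HR/G$. We call $A(1_+)$, with its two operations, the \emph{shadow} of $A$. If the multiplication is ignored there is no obstruction: J.~Beardsley and S.~Nakamura \cite{BN} embed all weakly unital commutative hypermagmas fully faithfully in $\sss$-modules, and L.~Xu \cite{Xu} extends this to coherent systems of operations of all arities. For $\sss$-algebras the picture is different, because the product of two elements of level $2$ has level $4$ and all of its partial sums must exist.

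We obtain three extensions of $\cF$. Theorem \ref{normed} replaces rings by semirings equipped with a multiplicative map to a monoid. It implies that $HR/G$ remembers the pair $(R,G)$. Theorem \ref{blue} extends $\cF$ to the class of \emph{tensorial} blueprints and proves that no further blueprint can be added. Theorem \ref{hyper} extends $\cF$ to the \emph{covered} hyperrings, those which receive a terminal morphism from a ring that lifts all sums. It also proves the converse for hyperrings without zero divisors: if such a hyperring can be adjoined to $\Mr$ so as to be the shadow of its image, then it is covered. For example, $\C/\mu_m$ can be adjoined in this way exactly when $m$ is prime to $6$. A non-zero hyperring with $1\in1\bp1$, such as the hyperring of adele classes, cannot be adjoined by any fully faithful functor.

The converse depends on two results about general $\sss$-algebras. Theorem \ref{adjoint} describes $\Hom(HR,A)$ for every $A$, and is the counterpart for rings of the formula for $\Hom(\sss M,A)$ on which the proof in \cite{CC} is based. Morphisms out of $H\N$ and $H\Z$ were studied earlier by S.~Schwede \cite{Sch} and S.~Betley \cite{Bet}, in connection with formal group laws. Theorem \ref{krasner} shows that a hyperring without zero divisors and with $\{0,1\}\not\subset1\bp1$ is a shadow if and only if it is a quotient $R/G$. Non-quotient hyperfields were first found by Ch.~Massouros \cite{Mas}; see also \cite{BJ,LL}.

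Two questions are left open. For hyperrings with zero divisors we prove that the terminal morphism must exist, but not that it must lift all sums. We also do not describe the shadows among hyperfields with $\{0,1\}\subset1\bp1$. These cannot be adjoined to $\Mr$ in any case.

Section \ref{sec2} fixes the notation and computes $\Hom(HR,A)$. Sections \ref{sec3} and \ref{sec4} contain the first two extensions. Section \ref{sec5} studies the hyperrings which are shadows, and Section \ref{sec6} applies this to the embedding problem. The examples are collected in Section \ref{sec7}.

\section{Morphisms of $\sss$-algebras}\label{sec2}

All monoids, semirings, hyperrings and $\sss$-algebras are commutative and unital, and monoids have an absorbing element $0$. The objects of the category $\Mo$ of monoids are required to satisfy $0\neq1$, since the zero monoid and the zero ring define the same $\sss$-algebra.

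\subsection{The shadow of an $\sss$-algebra}

For an $\sss$-algebra $A$ and a finite set $I$ we write $A(I)$ for $A(I_+)$, and $A_1$ for the monoid $A(1_+)$. A pointed map $I_+\to J_+$ is a partial map $f$ from $I$ to $J$, and we denote its action by $f_*$. The product of $\xi\in A(I)$ and $\eta\in A(J)$ is $\xi\eta\in A(I\times J)$. Commutativity means that the flip sends $\xi\eta$ to $\eta\xi$. In particular $\xi^n\in A(I^n)$ is invariant under permutations of the factors. In $HR(I)=R^I$, the map $f_*$ sums over the fibres of $f$ and the product is $x\otimes y=(x_iy_j)$.

For $U\subset I$ let $\xi[U]\in A_1$ be the image of $\xi$ under the partial map to a point with domain $U$, and put $\xi[i]=\xi[\{i\}]$. The \emph{shadow} of $A$ is $A_1$ with the possibly empty hyperaddition of \cite{CCabs},
\[
a\bp b=\{\xi[\{0,1\}]\mid \xi\in A(\{0,1\}),\ \xi[0]=a,\ \xi[1]=b\}.
\]
Here and below $\{0,1\}$ is an unpointed index set. Functoriality and naturality of the product give
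\begin{equation}\label{rules}
\begin{gathered}
\xi[\emptyset]=0,\qquad \xi[U\sqcup U']\in\xi[U]\bp\xi[U'],\\
(f_*\xi)[V]=\xi[f^{-1}V],\qquad (\xi\eta)[U\times V]=\xi[U]\,\eta[V].
\end{gathered}
\end{equation}
We shall use the following adjunction (\cite{CC}, Proposition 2.2):
\begin{equation}\label{adjM}
\Hom_\salg(\sss M,A)=\Hom(M,A_1).
\end{equation}
Part $(i)$ of the next lemma is known, see \cite{Xu}.

\begin{lem}\label{basic}
$(i)$ For a semiring $R$, restriction to the first level identifies $\Hom_\salg(A,HR)$ with the set of monoid morphisms $h:A_1\to R$ such that $h(c)=h(a)+h(b)$ whenever $c\in a\bp b$.

$(ii)$ Let $\cC$ contain $\Mo$ as a full subcategory. Assume that each object $X$ has an underlying monoid $X^\bullet$, with $\Hom_\cC(M,X)=\Hom(M,X^\bullet)$ naturally in $M\in\Mo$ and $X$. If $\Phi:\cC\to\salg$ is fully faithful and extends $M\mapsto\sss M$, then $(\Phi X)_1=X^\bullet$ naturally in $X$.
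\end{lem}

\begin{proof}
$(i)$ A morphism with first level $h$ must be $\xi\mapsto(h(\xi[i]))_{i\in I}$, and $h$ then has the stated property. Conversely, that property gives $h(\xi[U])=\sum_{i\in U}h(\xi[i])$ by induction on $U$. By \eqref{rules} the formula is therefore natural and multiplicative.

$(ii)$ By \eqref{adjM} one has $\Hom(M,(\Phi X)_1)=\Hom(M,X^\bullet)$ naturally. Apply this to the free monoids.
\end{proof}

\subsection{Morphisms with domain $HR$}

Fix a semiring $k$ and a morphism $s:Hk\to A$. For a $k$-algebra $R$, let $\Hom_s(HR,A)$ be the set of morphisms whose composite with $Hk\to HR$ is $s$. A matrix $C\in k^{K\times I}=Hk(K\times I)$ acts on $\xi\in A(I)$ by
\[
C\cdot\xi:=\pi_*(s(C)\,\xi)\in A(K),
\]
where $\pi(l,i,i')=l$ is defined only for $i=i'$. One has
\begin{equation}\label{matrix}
D\cdot(C\cdot\xi)=(DC)\cdot\xi,\qquad (C\otimes C')\cdot(\xi\eta)=(C\cdot\xi)(C'\cdot\eta),\qquad f_*(C\cdot\xi)=(f_*C)\cdot\xi,
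\end{equation}
where $f$ acts on the row index of $C$. Indeed, $D\cdot(C\cdot\xi)$ is obtained from $s(D)s(C)\xi=s(D\otimes C)\xi$ by two contractions of indices. Performing first the contraction between $D$ and $C$ gives $s(DC)\xi$, by naturality of $s$. The other two identities follow from naturality and commutativity of the product. Since $Cx=\pi_*(C\otimes x)$ in $HR$, one also has
\begin{equation}\label{linear}
\phi(Cx)=C\cdot\phi(x)\qquad\text{for }\phi\in\Hom_s(HR,A),\ x\in R^I.
\end{equation}

\begin{lem}\label{coproduct}
For $k$-algebras $R$ and $R'$, restriction is a bijection
\[
\Hom_s(H(R\otimes_kR'),A)\longrightarrow\Hom_s(HR,A)\times\Hom_s(HR',A).
\]
\end{lem}

\begin{proof}
Let $\cI(R)$ be the category of finitely generated free $k$-modules with a linear map to $R$. Its objects are the finite families $x\in R^I$, and a morphism $x\to x'$ is a matrix $P$ with $x=Px'$. It has finite coproducts, hence is sifted, and the module $R$ is the colimit of the $k^I$ (see \cite{ARV}). Tensor products preserve colimits in each variable. Sifted colimits of modules are computed in sets and commute with finite powers. Therefore, as sets,
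\[
(R\otimes_kR')^K=\varinjlim_{(x,y)\in\cI(R)\times\cI(R')}k^{K\times(I\times J)}.
\]
A matrix $C$ at the stage $(x,y)$ represents $C(x\otimes y)$, and the transition maps are $C\mapsto C(P\otimes P')$.

By \eqref{linear}, a common extension $\theta$ of $\phi:HR\to A$ and $\psi:HR'\to A$ must satisfy
\[
\theta(C(x\otimes y))=C\cdot(\phi(x)\psi(y)).
\]
This formula is compatible with the transition maps. Indeed, for $x=Px'$ and $y=P'y'$, \eqref{matrix} and \eqref{linear} give
\[
C\cdot(\phi(x)\psi(y))=C\cdot\big((P\cdot\phi(x'))(P'\cdot\psi(y'))\big)=(C(P\otimes P'))\cdot(\phi(x')\psi(y')).
\]
Thus $\theta$ is well defined. It is natural by the third identity of \eqref{matrix}. It is multiplicative by the second one, after reordering the factors in $\phi(x)\psi(y)\phi(x')\psi(y')$. Taking $y=1$ and $C$ the identity matrix, \eqref{linear} shows that $\theta$ extends $\phi$. Likewise it extends $\psi$.
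\end{proof}

\begin{thm}\label{adjoint}
$(i)$ For every $s:Hk\to A$ there is a $k$-algebra $A_s$ such that $\Hom_s(HR,A)=\Hom_k(R,A_s)$, naturally in the $k$-algebra $R$.

$(ii)$ For every $\sss$-algebra $A$ one has, naturally in the ring $R$,
\[
\Hom_\salg(HR,A)=\coprod_{s:H\Z\to A}\Hom(R,A_s).
\]
\end{thm}

\begin{proof}
$(i)$ The functor $R\mapsto\Hom_s(HR,A)$ sends $k$ to a point, and binary coproducts to products by Lemma \ref{coproduct}. If $R=\varinjlim R_\alpha$ is a sifted colimit, then $HR(I)=\varinjlim HR_\alpha(I)$ for all $I$, and any two elements of $HR$ come from a common stage. Hence $HR=\varinjlim HR_\alpha$ in $\salg$, and the functor sends sifted colimits to limits. All colimits are built from finite coproducts, filtered colimits and reflexive coequalizers, so the functor sends all colimits to limits. On the locally presentable category of $k$-algebras such a functor is representable, by the special adjoint functor theorem.

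$(ii)$ Take $k=\Z$ and sort the morphisms according to their composite with $H\Z\to HR$.
\end{proof}

\section{The category $\Mn$}\label{sec3}

In this section we replace the rings in $\Mr$ by a larger category, which includes the pairs $(R,G)$ of a ring and a group of units.

\begin{defn}
A \emph{normed semiring} is a semiring $R$ with a morphism of multiplicative monoids $\nu:R\to N$ such that $\nu^{-1}(N^\times)=R^\times$. A morphism is a pair $(f,h)$ of a semiring morphism and a monoid morphism with $h\nu=\nu'f$. The category $\Mn$ is obtained by adding the objects $M$ of $\Mo$, with $\Hom(M,(R,\nu))=\Hom(M,N)$ and $\Hom((R,\nu),M)=\emptyset$.
\end{defn}

The assignment $R\mapsto(R,\mathrm{id})$ makes $\Mr$ a full subcategory of $\Mn$. We associate to a normed semiring the $\sss$-algebra
\[
H(R,\nu)(I):=(R^I\times N)/\!\sim,\qquad (rx,n)\sim(x,\nu(r)n)\quad\text{for }r\in R,
\]
where $\sim$ is the equivalence relation so generated. The structure is given by $f_*[x,n]=[f_*x,n]$ and $[x,n][y,n']=[x\otimes y,nn']$. The first level is $N$, through $[r,n]\mapsto\nu(r)n$, and $H(R,\mathrm{id})=HR$.

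\begin{thm}\label{normed}
The assignment $(R,\nu)\mapsto H(R,\nu)$ extends $\cF$ to a fully faithful functor $\Mn\to\salg$.
\end{thm}

\begin{proof}
Morphisms out of monoids are handled by \eqref{adjM}. There is no morphism $H(R,\nu)\to\sss M$, since $1\bp1$ is non-empty in the first shadow and empty in the second.

We claim that an element $\zeta\in H(R,\nu)(\{0\}\sqcup I)$ with $\zeta[0]=1$ equals $[(1,x),1]$ for a unique $x\in R^I$. Any representative $((y_0,y),n)$ of $\zeta$ has $\nu(y_0)n=1$, so $y_0$ is a unit and $\zeta=[(1,y/y_0),1]$. The ratio $y/y_0$ is unchanged by each elementary equivalence, which proves the claim.

Let $\phi:H(R,\nu)\to H(R',\nu')$ be a morphism with first level $h$. By the claim there is a unique map $f:R\to R'$ with $\phi[(1,r),1]=[(1,f(r)),1]$. Projecting onto the subsets $\{0,i\}$ gives
\[
\phi[(1,x),1]=[(1,f(x)),1]\qquad\text{for all }x\in R^I.
\]
Summing over $I$ shows that $f$ preserves finite sums. Restricting $(1,r)\otimes(1,r')$ to the diagonal shows that $f(rr')=f(r)f(r')$. Dropping the index $0$ gives $\phi[x,1]=[f(x),1]$, whence $\phi[x,n]=[f(x),h(n)]$ and $h\nu=\nu'f$. Finally $\nu'(f(1))=1$, so the idempotent $f(1)$ is a unit and equals $1$. Thus $\phi$ is induced by $(f,h)$, and this pair is determined by $\phi$.
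\end{proof}

\begin{cor}\label{pairs}
For subgroups $G\subset R^\times$ and $G'\subset R'^\times$, the morphisms $HR/G\to HR'/G'$ correspond bijectively to the morphisms $f:R\to R'$ with $f(G)\subset G'$. In particular the $\sss$-algebra $H\mathbb A_K/K^\times$ of adele classes determines the global field $K$.
\end{cor}

\begin{proof}
For the quotient map $\nu:R\to R/G$, the map $[x,rG]\mapsto rxG$ is an isomorphism $H(R,\nu)\to HR/G$, with inverse $xG\mapsto[x,1]$.
\end{proof}

For the hyperrings $R/K^\times$, with $K$ a subfield of $R$, a related lifting theorem is proved in \cite{CChyp} under a hypothesis on the dimension of the range.

\section{The case of blueprints}\label{sec4}

We use the following form of Lorscheid's notion (the proper blueprints with zero of \cite{Lor}). A \emph{blueprint} $B$ is a semiring $B^+$ with a multiplicative submonoid $B^\bullet\ni0$ which generates it. A morphism is a semiring morphism which respects the submonoids. A monoid $M$ is the blueprint $(M,\N[M])$, where the zero of $M$ is identified with that of $\N[M]$, and a semiring $R$ is the blueprint $(R,R)$. In this way $\Mr$ is a full subcategory of the category of blueprints.

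\subsection{Tensorial blueprints}

A finite family in $B^+$ is \emph{summable} if all its partial sums lie in $B^\bullet$. A pair $(a,b)$ is \emph{stable} if all its tensor powers are summable, that is, if
\[
\sum_{i=0}^nc_i\,a^ib^{n-i}\in B^\bullet\qquad\text{for all $n$ and all integers }0\le c_i\le\tbinom ni.
\]

\begin{defn}\label{tensorial}
A blueprint $B$ is \emph{tensorial} if the following conditions hold.

(a) Every finite tensor product of stable pairs is summable.

(b) $B^+$ is the quotient of $\N[B^\bullet]$ by the relations $[a]+[b]=[a+b]$, for $(a,b)$ stable.

\noindent We then let $\bH B$ be the $\sss$-subalgebra of $HB^+$ generated by $B^\bullet$ and the stable pairs.
\end{defn}

The elements of $\bH B$ are the $f_*(m\,x_1\otimes\dots\otimes x_n)$ with $m\in B^\bullet$ and $x_j$ stable. By (a), the first level is $B^\bullet$. Morphisms of blueprints preserve stable pairs, so $\bH$ is a functor. A monoid is tensorial, with $\bH M=\sss M$, because each of its summable pairs has a zero entry. A semiring is tensorial, with $\bH R=HR$, because any $x\in R^I$ is a restriction of $\bigotimes_i(1,x_i)$.

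Let $P^+=\N[x,y]$, and let $P^\bullet$ be the set of polynomials which are coefficientwise at most $(x+y)^n$ for some $n\ge0$. A stable pair in $B$ is the same thing as a morphism $P\to B$.

\begin{lem}\label{P}
The blueprint $P$ is tensorial.
\end{lem}

\begin{proof}
The set $P^\bullet$ is closed under products and under decreasing the coefficients. Hence a family is summable as soon as its total sum lies in $P^\bullet$, and tensor products of summable families are summable. This proves (a), and shows that every summable pair is stable. The relations of (b) then express each element of $P^\bullet$ as the sum of its monomials. So the semiring which they present is generated by $[x]$ and $[y]$, and is $\N[x,y]$.
\end{proof}

\subsection{The maximal extension}

\begin{thm}\label{blue}
$(i)$ The functor $\bH$ extends $\cF$ and is fully faithful on tensorial blueprints.

$(ii)$ Let $\cC$ be a full subcategory of blueprints which contains the monoids and the semirings. Let $\Phi:\cC\to\salg$ be fully faithful and equal to $\bH$ on the full subcategory which these span. Then every object of $\cC$ satisfies {\rm(b)}. If $P\in\cC$, then every object of $\cC$ is tensorial.

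$(iii)$ The functor $\bH$ has no fully faithful extension to a strictly larger full subcategory of blueprints.
\end{thm}

\begin{proof}
$(i)$ By Lemma \ref{basic} $(i)$, a morphism $\bH B\to\bH B'\subset HB'^+$ is determined by its first level $h:B^\bullet\to B'^\bullet$, which is additive on stable pairs. By (b), $h$ extends uniquely to a morphism $B^+\to B'^+$.

$(ii)$ By Lemma \ref{basic} $(ii)$, the canonical morphism $B\to B^+$ gives a morphism $\Phi B\to HB^+$ whose first level is the inclusion of $B^\bullet$. Let $A_B$ be its image. It is an $\sss$-subalgebra with first level $B^\bullet$, so all its elements are summable and all its pairs are stable. A morphism $B\to B'$ in $\cC$ maps $A_B$ into $A_{B'}$.

Let $h$ be a monoid morphism from $B^\bullet$ to a semiring $R$ which is additive on the pairs of $A_B$. By Lemma \ref{basic} $(i)$ it defines a morphism $\Phi B\to HR$. Since $\Phi$ is full, $h$ extends to a morphism $B^+\to R$. Thus the pairs of $A_B$ already present $B^+$, which implies (b).

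Assume that $P\in\cC$. Define $h:P^\bullet\to\Z[z]/(z^2)$ by $h(1)=1$, $h(x+y)=z$, and $h=0$ elsewhere. This map is multiplicative. The entries of a summable pair without zero entry have a common degree $d\geq1$, and for $d=1$ they are $x$ and $y$. So $h$ is additive on every summable pair except $(x,y)$ and $(y,x)$. Since it does not extend to $P^+$, we must have $(x,y)\in A_P$. Every stable pair of $B\in\cC$ is the image of $(x,y)$ under a morphism $P\to B$, hence lies in $A_B$. So do all tensor products of stable pairs, and (a) follows.

$(iii)$ follows from $(ii)$ and Lemma \ref{P}.
\end{proof}

\section{Hyperrings which are shadows}\label{sec5}

In this section we reconstruct a ring from the higher levels of an $\sss$-algebra whose shadow is a hyperring.

\subsection{Hyperrings}\label{sechyp}

A \emph{hyperring} $X$ is a monoid with a commutative and associative hyperaddition $\bp$, with non-empty values, subject to the following axioms \cite{Kr}. One has $a\bp0=\{a\}$ and $a(b\bp c)=ab\bp ac$. There is a unique $-a$ with $0\in a\bp(-a)$, and $c\in a\bp b$ implies $a\in c\bp(-b)$. A \emph{hyperfield} is a hyperring whose non-zero elements form a group. A morphism is a monoid morphism $h$ with $h(a\bp b)\subset h(a)\bp h(b)$. When we say that $X$ has no zero divisors we also assume $X\ne0$.

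A morphism $\nu:R\to X$ from a ring \emph{lifts sums} if, whenever $c\in a\bp b$, there are $x,y\in R$ with $\nu(x)=a$, $\nu(y)=b$ and $\nu(x+y)=c$. For $G\subset R^\times$, Krasner's quotient $R/G$ carries the unique hyperaddition for which $R\to R/G$ is a morphism that lifts sums.

If $X$ is a hyperfield, then $\nu^{-1}(0)$ is a prime ideal and $\nu$ is constant on its cosets. The formula $\nu(x/y)=\nu(x)/\nu(y)$ then defines a morphism to $X$ from the fraction field of $R/\nu^{-1}(0)$.

\subsection{Linear combinations}

The element $\xi[U]$ is the sum of the entries of $\xi$ indexed by $U$. The next lemma allows arbitrary integer coefficients. Representing integers by subsets of a cube, through the powers of an element of level $2$, is in the spirit of \cite{Bet}.

\begin{lem}\label{lin}
Let $A$ be an $\sss$-algebra whose shadow $X$ is a hyperring. There are maps $\nu_\xi:\Z^I\to X$, for $\xi\in A(I)$, such that

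$(i)$ $\nu_\xi(1_U)=\xi[U]$, where $1_U$ is the indicator function of $U\subset I$;

$(ii)$ $\nu_\xi(u+v)\in\nu_\xi(u)\bp\nu_\xi(v)$;

$(iii)$ $\nu_{\xi\eta}(u\otimes v)=\nu_\xi(u)\,\nu_\eta(v)$;

$(iv)$ $\nu_{f_*\xi}(v)=\nu_\xi(v\circ f)$, where $v\circ f$ is extended by zero.
\end{lem}

\begin{proof}
Since $0\in1\bp(-1)$, we can fix $\epsilon\in A(\{+,-\})$ with $\epsilon[\pm]=\pm1$ and $\epsilon[\{+,-\}]=0$. For $k\ge1$ let $E_k=\{+,-\}^k$ be the cube, and let $\operatorname{sgn}(p)$ be the product of the coordinates of $p\in E_k$. For $W\subset E_k\times I$ put
\[
m(W)=(\epsilon^k\xi)[W]\in X,\qquad c(W)=\sum_{(p,i)\in W}\operatorname{sgn}(p)\,e_i\in\Z^I.
\]
We show that $m(W)$ depends only on $c(W)$.

Call $W'$ \emph{null} if $m(W')=0$. Since $a\bp0=\{a\}$, \eqref{rules} gives $m(W\sqcup W')=m(W)$ when $W'$ is null. Fix $i$ and identify $E_k$ with $E_k\times\{i\}$. An edge of the cube is a product set with one factor $\{+,-\}$, hence is null. Two vertices $p,q$ of opposite signs are joined by a simple path with an even number of vertices. The vertex set of the path and that of its interior are both disjoint unions of edges, hence null. Therefore $\{p,q\}$ is null.

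Deleting such pairs changes neither $m$ nor $c$. We may thus assume that, for each $i$, the vertices of $W$ above $i$ have a single sign. Let $p\in W$ and $p'\notin W$ lie above $i$ and have the same sign, and choose $q$ above $i$ of the opposite sign. Then $q\notin W$, and
\[
m(W)=m(W\cup\{p',q\})=m\big((W\setminus\{p\})\cup\{p'\}\big),
\]
because $\{p',q\}$ and $\{p,q\}$ are null. Such exchanges connect any two reduced sets with the same $c$. Finally, replacing $W$ by $\{+\}\times W\subset E_{k+1}\times I$ changes neither $m$ nor $c$.

Every $u\in\Z^I$ is of the form $c(W)$ for large $k$, and we set $\nu_\xi(u)=m(W)$. The four properties follow from \eqref{rules}. For $(i)$ use $W=\{+\}\times U$. For $(ii)$ use disjoint representatives of $u$ and $v$, which exist for large $k$. For $(iii)$ use the product of two representatives, and for $(iv)$ the inverse image of a representative.
\end{proof}

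By $(i)$ and $(ii)$, one has $\nu_\xi(-u)=-\nu_\xi(u)$, the zero set of $\nu_\xi$ is a subgroup, and $\nu_\xi$ is constant on the cosets of this subgroup.

\begin{cor}\label{integers}
The map $\nu_1:\Z\to X$ attached to the unit $1\in A_1$ is a morphism of hyperrings. It is the first level of every morphism $s:H\Z\to A$.
\end{cor}

\begin{proof}
The first assertion follows from $(i)$--$(iii)$. For $n\geq 1$ let $\xi=s(1,\dots,1,-1)$, with $n$ entries equal to $1$. Then $\nu_\xi(e_i+e_{n+1})=0$ for $i\le n$, so $\nu_\xi(e_i-e_1)=0$. By $(iv)$,
\[
s(n)=\nu_\xi(e_1+\dots+e_n)=\nu_\xi(ne_1)=\nu_1(n).
\]
Both maps commute with negation, so they agree on $\Z$.
\end{proof}

\subsection{Shadows and Krasner quotients}

\begin{thm}\label{krasner}
Let $X$ be a hyperring without zero divisors such that $\{0,1\}\not\subset1\bp1$. Then $X$ is the shadow of an $\sss$-algebra if and only if $X\cong R/G$ for a ring $R$ and a subgroup $G\subset R^\times$. If $X$ is a hyperfield, $R$ can be taken to be a field.
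\end{thm}

\begin{proof}
The hyperring $R/G$ is the shadow of $HR/G$. Conversely, let $X$ be the shadow of $A$, and assume first that $X$ is a hyperfield. Let $\Xi$ be the set of $\xi\in A(\{0,1\})$ with $\xi[0]=1$. We denote by $e_p$, for $p\in\{0,1\}^n$, the basis of $\Z^{\{0,1\}^n}$.

We first show that
\begin{equation}\label{comm}
w:=\nu_{\xi^2}(e_{10}-e_{01})=0\qquad\text{for all }\xi\in\Xi.
\end{equation}
The symmetry of $\xi^2$ gives $w=-w$, so $0\in w\bp w$. Since $\nu_\xi(e_0)=1$, one has $\nu_{\xi^3}(e_{100}-e_{010})=w$. By the symmetry of $\xi^3$, the map $\nu_{\xi^3}$ takes the same value on $e_{010}-e_{001}$ and on $e_{100}-e_{001}$. The last vector is the sum of the first two, so $w\in w\bp w$. If $w\ne0$, division by $w$ gives $\{0,1\}\subset1\bp1$, which is excluded. This proves \eqref{comm}.

Let $\Lambda=\Z[T_\xi\mid\xi\in\Xi]$. For a finite list $L=(\xi_1,\dots,\xi_n)$ in $\Xi$, with repetitions allowed, put $\nu_L=\nu_{\xi_1\cdots\xi_n}$ and define an additive map
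\[
\pi_L:\Z^{\{0,1\}^n}\to\Lambda,\qquad \pi_L(e_p)=\prod_jT_{\xi_j}^{\,p_j}.
\]
Its kernel is generated by the non-zero differences $e_p-e_q$, where $q$ is obtained from $p$ by exchanging two positions $j,j'$ with $\xi_j=\xi_{j'}$. After reordering the list, such a difference is $\pm(e_{10}-e_{01})\otimes e_{p'}$. So $\nu_L$ vanishes on it, by \eqref{comm} and Lemma \ref{lin} $(iii)$. Hence $\nu_L(u)$ depends only on $\pi_L(u)$.

Both $\nu_L(u)$ and $\pi_L(u)$ are unchanged if one reorders $L$, or if one appends an element to $L$ and replaces $u$ by $u\otimes e_0$. Any two lists have a common extension up to order, and every polynomial lies in the image of some $\pi_L$. Thus $\nu(\pi_L(u)):=\nu_L(u)$ defines a map $\nu:\Lambda\to X$. It is a morphism of hyperrings: use a common list for sums and the concatenation of lists for products. By \S\ref{sechyp} it induces a morphism $\nu:F\to X$ from a field.

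If $c\in1\bp b$, this relation is given by some $\xi\in\Xi$, and then $\nu(T_\xi)=b$ and $\nu(1+T_\xi)=c$. Since $1\bp b$ is never empty, $\nu$ is surjective. A relation $c\in a\bp b$ with $a\neq0$ is a multiple of one with $a=1$, and for $a=0$ it says $c=b$. So $\nu$ lifts sums, and $X\cong F/G$ with $G=\nu^{-1}(1)$.

Now let $X$ only be free of zero divisors. If $ab=ac$ with $a\neq0$, then $0\in a(b\bp(-c))$, so $b=c$. Thus $X$ embeds in its monoid of fractions $Y$, which is the first level of the localization of $A$ at $X\setminus\{0\}$ (\cite{CC}, \S7.1). In the shadow of this localization, $a\bp b$ is the union of the sets $t^{-1}(ta\bp tb)$ over the non-zero $t\in X$ with $ta,tb\in X$. By distributivity these sets are all equal. Hence $Y$ is a hyperfield, and sums of elements of $X$ are the same in $X$ and in $Y$. By the first part $Y\cong F/G$. The inverse image $R$ of $X$ in $F$ is a subring containing $G$, and $X\cong R/G$.
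\end{proof}

\section{The case of hyperrings}\label{sec6}

For a class $\cX$ of hyperrings, let $\Mr[\cX]$ be the category obtained from $\Mr$ by adding the members of $\cX$ on the same footing as the rings. Thus morphisms from monoids are multiplicative maps, and there is no morphism from a hyperring to a monoid. An \emph{extension of $\cF$ to $\cX$} is a fully faithful functor $\Phi:\Mr[\cX]\to\salg$ which restricts to $\cF$. By Lemma \ref{basic} $(ii)$, $(\Phi X)_1$ is the multiplicative monoid of $X$. We say that $\Phi$ \emph{respects addition} if the shadow of $\Phi X$ is $X$ for all $X\in\cX$.

\begin{defn}
A \emph{universal cover} of a hyperring $X$ is a morphism $\nu:E\to X$ from a ring, through which every morphism from a ring to $X$ factors uniquely. We say that $X$ is \emph{covered} if it has a universal cover which lifts sums.
\end{defn}

\begin{thm}\label{hyper}
$(i)$ The functor $\cF$ has an extension to the class of all covered hyperrings which respects addition.

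$(ii)$ If $\cF$ has an extension to $\cX$ which respects addition, then every $X\in\cX$ has a universal cover, and every $X\in\cX$ without zero divisors is covered.

$(iii)$ If $X\neq0$ and $1\in1\bp1$, then $\cF$ has no extension at all to a class containing $X$.

\noindent In particular, for a class $\cX$ of hyperrings without zero divisors, $\cF$ has an extension to $\cX$ which respects addition if and only if all members of $\cX$ are covered.
\end{thm}

\begin{proof}
$(i)$ Let $\nu:E\to X$ be a universal cover and $S=\nu^{-1}(X^\times)$. The formula $\nu(x/t)=\nu(x)\nu(t)^{-1}$ defines a morphism $S^{-1}E\to X$. By universality there is a morphism $S^{-1}E\to E$ whose composite with $E\to S^{-1}E$ is the identity. Hence $S=E^\times$, and $(E,\nu)$ is a normed semiring.

Let $X,X'$ be covered. A morphism $h:X\to X'$ determines a unique $f:E\to E'$ with $h\nu=\nu'f$. Conversely, if $(f,h)$ is a morphism of normed semirings, then $h$ is a morphism of hyperrings because $\nu$ lifts sums. A ring is its own universal cover. So $X\mapsto(E,\nu)$ extends the inclusion $\Mr\subset\Mn$ fully faithfully, and Theorem \ref{normed} gives the extension $\Phi X=H(E,\nu)$. The relations in its shadow are $n\nu(x+y)\in n\nu(x)\bp n\nu(y)$, for $x,y\in E$ and $n\in X$. These are exactly the relations of $X$.

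$(ii)$ Let $A=\Phi X$. Taking the first level is a natural bijection $\Hom_\salg(HR,A)\to\Hom(R,X)$. By Corollary \ref{integers} both sides have exactly one element for $R=\Z$. By Theorem \ref{adjoint} $(ii)$, the functor $\Hom(-,X)$ on rings is then representable. This means that $X$ has a universal cover $E$.

If $\{0,1\}\subset1\bp1$, then every field maps to $X$ by sending its non-zero elements to $1$. For $X\neq0$, the fields $\F_2$ and $\F_3$ would give two distinct morphisms $\Z\to X$, which is impossible. So when $X$ has no zero divisors, Theorem \ref{krasner} applies and gives a morphism $R\to X$ which lifts sums. It factors through $E$, and therefore $E\to X$ lifts sums.

$(iii)$ The relation $1\in1\bp1$ implies $\{0,1,-1\}\subset1\bp(-1)$. Hence the sign map of any ordered field is a morphism to $X$. Order $L=\Q(t)$ by the sign at $+\infty$. The sign map $L\to X$ is then invariant under the automorphism $t\mapsto t+1$. Suppose that $\Phi$ is an extension, and let $A=\Phi X$. By Theorem \ref{adjoint} $(ii)$, $\Hom(R,X)=\coprod_s\Hom(R,A_s)$ naturally in $R$. So the sign map corresponds to a ring morphism $f:L\to A_s$ with $f(t+1)=f(t)$. Then $A_s$ is the zero ring. Its identity corresponds to a morphism from the zero ring to $X$, which forces $X=0$.
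\end{proof}

Part $(iii)$ applies to the Krasner, sign, tropical and phase hyperfields, and to the hyperring $\mathbb A_K/K^\times$. Each of these is a quotient $R/G$. By Corollary \ref{pairs}, what embeds in $\salg$ is the presentation $(R,G)$ and not the hyperring.

\section{Examples}\label{sec7}

\subsection{Some blueprints}

The homogeneous elements of a graded semiring form a tensorial blueprint. Its stable pairs are the pairs of elements of a common degree, and these present the direct sum.

The unit ball $B=(\Q\cap[-1,1],\Q)$ is tensorial. A stable pair satisfies $(|a|+|b|)^n\le2$ for all $n$, so the stable pairs are those with $|a|+|b|\le1$, and (a) follows. The relations of (b) give $[\pm m/n]=m[\pm1/n]$ for $0\le m\le n$, and $[1/2]+[-1/2]=0$, so they present $\Q$.

Lorscheid's blueprint $\F_{1^2}=(\{0,\pm1\},\Z)$ has no stable pair without a zero entry, since $2$ is a partial sum of $(1,-1)^{\otimes2}$. It violates (b), and so belongs to no category $\cC$ as in Theorem \ref{blue} $(ii)$.

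\subsection{The hyperfields $\C/\mu_m$}

Let $\mu_m$ be the group of $m$-th roots of unity.

\begin{prop}
The hyperfield $X=\C/\mu_m$ is covered if and only if $\gcd(m,6)=1$. Its universal cover is then $\C$.
\end{prop}

\begin{proof}
If $2\mid m$, then $0\in1\bp1$ and $\F_2$ maps to $X$. If $3\mid m$, then $-1\in1\bp1$ and $\F_3$ maps to $X$. In both cases there is a morphism $\Z\to X$ besides the one through $\C$, so there is no universal cover.

Let $\gcd(m,6)=1$, and let $\nu:R\to X$ be a morphism from a ring. Two lifts $f,f':R\to\C$ satisfy $(f(x)+n)^m=(f'(x)+n)^m$ for all $n\in\Z$, so $f=f'$. To construct a lift we may assume that $R$ is a field, by \S\ref{sechyp}. Then $|\nu|$ is an absolute value on $R$.

Each $\nu(n)$, $n\in\Z$, is represented by some $\alpha_n\in\Q(\mu_m)$, and we can take $\alpha_2=1+\zeta$ with $\zeta\in\mu_m$. For every automorphism $\sigma$ of $\Q(\mu_m)$, the function $n\mapsto|\sigma\alpha_n|$ is multiplicative and subadditive. Suppose that $\zeta\ne1$. Its order $d$ is odd and at least $5$, so there are $\sigma_1,\sigma_2$ with
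\[
|\sigma_1\alpha_2|=2\cos\frac\pi d>1,\qquad 0<|\sigma_2\alpha_2|=2\sin\frac\pi{2d}<1.
\]
In particular $R$ has characteristic $0$. By Ostrowski's classification of the absolute values of $\Q$, one gets $|\sigma_1\alpha_3|>1$ and $|\sigma_2\alpha_3|=1$. This is impossible, since $|\sigma\alpha_3|^2=\sigma(\alpha_3\bar\alpha_3)$ equals $1$ for every $\sigma$ or for none.

Thus $|\nu(2)|=2$. By Ostrowski's theorem on archimedean valued fields, there is an embedding $\tau:R\to\C$ with $|\nu|=|\tau|$. For $x\in R$, choose a representative $y$ of $\nu(x)$ such that $1+y$ represents $\nu(1+x)$. Then $|y|=|\tau x|$ and $|1+y|=|1+\tau x|$, so $y=\tau x$ or $y=\bar\tau x$. Hence $R^\times$ is the union of the subgroup on which $\tau$ lifts $\nu$ and the subgroup on which $\bar\tau$ does. A group is not the union of two proper subgroups, so $\tau$ or $\bar\tau$ lifts $\nu$.
\end{proof}

\subsection{A hyperfield which is not a shadow}

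Let $C$ be an elementary abelian group of order $8$, written multiplicatively, with a chosen element $-1\ne1$. On $X=C\cup\{0\}$ put $a\bp0=\{a\}$ and, for $a,b\in C$,
\[
a\bp a=C\setminus\{a\},\qquad a\bp(-a)=X\setminus\{a,-a\},\qquad a\bp b=C\quad\text{if }b\neq\pm a.
\]

\begin{prop}
$X$ is a hyperfield, and it is not the shadow of any $\sss$-algebra.
\end{prop}

\begin{proof}
For $a,b,c\in C$, one has $-c\in a\bp b$ unless $(a,b,c)$ is a permutation of some $(x,x,-x)$. This condition is symmetric and invariant under $C$, which gives reversibility and distributivity. For $d\in C$, each of the sets $a\bp b$ and $d\bp(-c)$ omits at most two elements of $C$, so they meet. Hence $(a\bp b)\bp c$ contains $C$. It contains $0$ if and only if $-c\in a\bp b$. So it is symmetric in $a,b,c$, which proves associativity.

We show that $X$ is not a quotient $F/G$, by an argument of the kind used in \cite{BJ}. The field $F$ cannot be finite, since $C$ is not cyclic. If $F$ were infinite, take distinct $x_1,x_2,\dots$ in $F$ and colour each pair $i<j$ by $(x_j-x_i)G$. Ramsey's theorem gives a monochromatic triangle, whence $1\in1\bp1$, which is false. Theorem \ref{krasner} now applies.
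\end{proof}

In particular, the nerve which \cite{BN} attaches to $(X,\bp)$ has no structure of $\sss$-algebra inducing the multiplication of $X$.

\subsection{A shadow which is not a quotient}

Let $A(I)$ be the set of positive semidefinite symmetric rational matrices indexed by $I$. Let $f_*$ sum rows and columns over the fibres of $f$, and take the Kronecker product as multiplication. This defines an $\sss$-algebra. Its shadow is $X=\Q_{\ge0}$, with
\[
a\bp b=\Q\cap J(a,b),\qquad J(a,b)=\big[a+b-2\sqrt{ab},\ a+b+2\sqrt{ab}\,\big].
\]
Thus $c\in a\bp b$ means that $\sqrt a,\sqrt b,\sqrt c$ satisfy the triangle inequalities, and $X$ is a rational form of O.~Viro's triangle hyperfield \cite{Viro}.

\begin{prop}
$X$ is a hyperfield which is not a Krasner quotient. Hence the hypothesis $\{0,1\}\not\subset1\bp1$ cannot be removed from Theorem \ref{krasner}.
\end{prop}

\begin{proof}
Only associativity needs an argument. One has $d\in(a\bp b)\bp c$ if and only if $J(a,b)\cap J(c,d)$ contains a rational number. Suppose that this intersection is a single point. Then either one interval is reduced to a rational point, or the two intervals abut. In the second case $\sqrt{ab}+\sqrt{cd}$ is rational, hence so are both terms, and the common point is rational. So the condition is simply that the intervals meet. This says that each of $\sqrt a,\sqrt b,\sqrt c,\sqrt d$ is at most the sum of the other three, which is symmetric in $a,b,c$.

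Suppose that $X=F/G$, with quotient map $\nu$. The ring $F$ is a field, and $\sqrt\nu$ is an absolute value on it. Since $4\in1\bp1$, there is $z$ with $\nu(z)=1$ and $\nu(1+z)=4$, so this absolute value is archimedean. By Ostrowski's theorem we may assume that $F\subset\C$ and $\sqrt\nu=|\cdot|^s$ with $0<s\le1$. The same $z$ gives $2\le2^s$, so $s=1$. For every $z\in F$, the numbers $z\bar z=\nu(z)$ and $z+\bar z=\nu(1+z)-1-\nu(z)$ are then rational, so $z$ has degree at most $2$ over $\Q$. But lifting the relations $2\in1\bp1$ and $1\in1\bp1$ shows that $F$ contains $i$ and a primitive cube root of unity. Their product has degree $4$, a contradiction.
\end{proof}

\end{document}
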